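# A short proof of the Perthame–Zubelli error estimate for the inverse cell-division problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perthame and Zubelli proposed a regularized equation for recovering the division rate of a cell population from a noisy size distribution. They proved its convergence rate by a chain of energy estimates. We prove their theorem by summing a geometric series and solving one first-order linear ODE. The same argument gives existence and uniqueness, has explicit constants, and works in every $L^p$, $1\le p\le\infty$.

## 1. The problem and previous results

The stable size distribution $N$, the growth rate $\lambda>0$ and the bounded division rate $B$ are related by

$$
N'(x)+(\lambda+B(x))N(x)=4B(2x)N(2x),\qquad x>0. \tag{1}
$$

One wants to recover $B$ from $\lambda$ and a measurement $N_\varepsilon$ of $N$, which need not be differentiable. Write

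$$
(Sg)(y)=g(y/2).
$$

Perthame and Zubelli [1] choose $\alpha>0$, solve

$$
\alpha u'+4u=Su+\lambda SN_\varepsilon+2(SN_\varepsilon)',\qquad u(0)=0, \tag{2}
$$

and define the estimator $B_{\varepsilon,\alpha}$ by $B_{\varepsilon,\alpha}N_\varepsilon=u$. Their main result is the following.

**Theorem A** ([1, Theorem 5.1]). *Let $N\in H^2(0,\infty)$ be a positive solution of (1) with $N(0)=N'(0)=0$. Suppose that $\|N_\varepsilon-N\|_{L^2}\le\varepsilon$ and that $N_\varepsilon$ lies between two smooth envelopes vanishing at $0$ and at $\infty$. Then, for $0<\alpha<1$,*

$$
\|B_{\varepsilon,\alpha}-B\|_{L^2(N_\varepsilon^2dx)}\le C\alpha\|N\|_{H^2}+\frac{C+\|B\|_{L^\infty}}{\alpha}\,\|N_\varepsilon-N\|_{L^2}.
$$

As in [1], the constant $C$ may depend on $\lambda$. The choice $\alpha=\sqrt\varepsilon$ gives an error $O(\sqrt\varepsilon)$.

The proof in [1] introduces an auxiliary solution $B_\alpha$ of the regularized problem with exact data. It then combines three results.

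1. *Strong stability* (Theorem 4.1) consists of energy estimates for the regularized equation and for the differentiated equation.
2. *Consistency* (Theorem 4.2) compares $B_\alpha$ with $B$, using strong stability twice.
3. *Weak stability* (Proposition 5.2) compares $B_\alpha N$ with $u$. This is a further energy estimate, in which one integrates the noise by parts, substitutes the equation back into the result, and completes a square.

I know of no simpler proof of Theorem A in the literature. Later papers prove analogous estimates for other estimators:

- Doumic, Perthame and Zubelli [2] treat a filtering method, using an energy estimate and mollifier bounds.
- Doumic and Tine [3] treat general fragmentation kernels, using coercivity.
- Bourgeron, Doumic and Escobedo [4] treat self-similar kernels, using the Mellin transform.

All these error estimates are in $L^2$ or weighted $L^2$ spaces. See [5] for a survey.

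## 2. The result

Since $N_\varepsilon$ may be rough, we group the two derivatives in (2):

$$
(\alpha u-2SN_\varepsilon)'+4u=Su+\lambda SN_\varepsilon,\qquad (\alpha u-2SN_\varepsilon)(0)=0. \tag{3}
$$

A *solution* is a function $u$ such that $\alpha u-2SN_\varepsilon$ is absolutely continuous on every interval $[0,T]$, vanishes at $0$, and satisfies the equation almost everywhere.

This is the meaning given to (2) in [1], at the end of the proof of Proposition 5.2. Indeed, suppose $u$ is integrable on bounded intervals and satisfies the equation in (2) in distributions. Then $\alpha u-2SN_\varepsilon$ has an integrable derivative on $(0,T)$, so it is absolutely continuous. The envelopes give $N_\varepsilon(0+)=0$, so the initial conditions in (2) and (3) agree. We make no other use of the envelopes.

**Theorem B.** *Let $1\le p\le\infty$, $\alpha>0$ and $\lambda\ge0$. Let $B\in L^\infty(0,\infty)$ and $N\in W^{2,p}(0,\infty)$ satisfy (1), with $N(0)=N'(0)=0$. For every $N_\varepsilon\in L^p(0,\infty)$, problem (3) has exactly one solution $u$, and*

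$$
\|u-BN_\varepsilon\|_{L^p}\le\frac{\alpha}{6}\,\|N''+\lambda N'\|_{L^p}+\Big(\frac{16}{\alpha}+\lambda+\|B\|_{L^\infty}\Big)\|N_\varepsilon-N\|_{L^p}. \tag{4}
$$

**Theorem A follows by taking $p=2$, with $C=16+\lambda$.** To see this, use $\alpha<1$ and $\|N''+\lambda N'\|_{L^2}\le(1+\lambda)\|N\|_{H^2}$ on the right of (4). On the left, use $|(B_{\varepsilon,\alpha}-B)N_\varepsilon|\le|u-BN_\varepsilon|$. This holds however $B_{\varepsilon,\alpha}$ is defined on the set where $N_\varepsilon=0$.

## 3. Proof of Theorem B

The idea is that $S$ has norm at most $2$, while inverting $\alpha\frac{d}{dy}+4$ gains a factor $\frac14$. The nonlocal term can therefore be treated as a source and absorbed.

Fix $T<\infty$, and let $\|\cdot\|$ be the norm of $L^p(0,T)$. Define

$$
(Kg)(y)=\frac4\alpha\int_0^y e^{-4(y-t)/\alpha}g(t)\,dt .
$$

The operator $K$ is convolution with a probability density, and $\|Sg\|=2^{1/p}\|g\|_{L^p(0,T/2)}$. Hence

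$$
\|Kg\|\le\|g\|,\qquad \|Sg\|\le2\|g\|.
$$

For $F,G\in L^p(0,T)$, the problem

$$
(\alpha w-G)'+4w=F,\qquad(\alpha w-G)(0)=0
$$

is equivalent to

$$
4w=KF+\frac4\alpha\,(G-KG). \tag{5}
$$

Indeed, with $v=\alpha w-G$ the problem reads $v'+\frac4\alpha v=F-\frac4\alpha G$, $v(0)=0$. The integrating factor $e^{4y/\alpha}$ gives its unique solution, $v=\frac\alpha4KF-KG$.

**Existence and uniqueness.** By (5), problem (3) on $(0,T)$ is the fixed-point equation

$$
u=\tfrac14KS(u+\lambda N_\varepsilon)+\tfrac2\alpha(SN_\varepsilon-KSN_\varepsilon).
$$

Since $\frac14KS$ has norm at most $\frac12$, this has exactly one solution in $L^p(0,T)$. Every solution of (3) lies in that space, because $\alpha u-2SN_\varepsilon$ is continuous. By uniqueness, the solutions for different $T$ agree on their common domain.

**The exact solution.** Put $h=BN$ and $f=N'+\lambda N$. Equation (1) at $x=y/2$ says that $h=\frac14S(h+f)$. Since $\frac14S$ has norm at most $\frac12$, iteration gives

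$$
h=\sum_{n\ge1}4^{-n}S^nf\qquad\text{in }L^p(0,T).
$$

Every term vanishes at $0$, and the differentiated series $\sum_{n\ge1}8^{-n}S^n(f')$ converges absolutely in $L^p(0,T)$. So $h$ is absolutely continuous, $h(0)=0$, and

$$
\|h'\|\le\sum_{n\ge1}8^{-n}2^n\|f'\|=\tfrac13\|f'\|. \tag{6}
$$

**The error.** Put $E=u-h$ and $r=N_\varepsilon-N$. Subtracting the exact equation $-2(SN)'+4h=Sh+\lambda SN$ from (3) gives

$$
(\alpha E-2Sr)'+4E=SE+\lambda Sr-\alpha h',\qquad(\alpha E-2Sr)(0)=0. \tag{7}
$$

Apply (5) with $G=2Sr$ and take norms:

$$
4\|E\|\le2\|E\|+2\lambda\|r\|+\alpha\|h'\|+\frac{32}{\alpha}\|r\|.
$$

Since $\|E\|$ is finite, this and (6) yield

$$
\|E\|\le\frac\alpha6\|f'\|+\Big(\frac{16}\alpha+\lambda\Big)\|r\|.
$$

Finally, $u-BN_\varepsilon=E-Br$. The triangle inequality and the limit $T\to\infty$ give (4). ∎

**Remark on the formulation.** The displayed regularized equation in Section 5 of the arXiv version of [1] has $\lambda SN$ in place of $\lambda SN_\varepsilon$. The surrounding text and the restatement in [2] show that (2) is intended. Our proof also covers the equation as printed: the term $\lambda Sr$ disappears from (7), and (4) remains valid.

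## 4. What is new

The new point is to apply variation of constants directly to the total error and absorb the dilation term. Formula (5) contains no derivative of $G$, so the rough noise needs no separate treatment. This removes the auxiliary solution $B_\alpha$, the separate consistency and stability results, and all the energy estimates. The only standard tools used are Young's convolution inequality, the contraction principle and termwise differentiation of a series.

No inner product is used, which is why the proof works for every $p$. To my knowledge, the cases $p\ne2$ of (4) are new for this estimator. For example, $p=\infty$ gives uniform recovery of $B$. Suppose $N\in W^{2,\infty}$ and $\|N_\varepsilon-N\|_{L^\infty}\le\varepsilon$. On any set where $N\ge m>0$, we have $N_\varepsilon\ge m/2$ once $\varepsilon\le m/2$. Hence (4) gives $B_{\varepsilon,\sqrt\varepsilon}-B=O(\sqrt\varepsilon)$ in the $L^\infty$ norm on that set.

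The individual ingredients have precedents.

- The exponential kernel comes from the classical Lavrentiev regularization of differentiation; see for example [6]. The corresponding ODE is the motivating example in [1, Section 2].
- The combination of solution and data used in (3) appears inside the completed square in the proof of [1, Proposition 5.2].
- The series for $h$ appears in [2, Section 3.2].

No result from these papers is assumed in the proof.
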